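\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\LSCP}{LSCP}
\DeclareMathOperator{\FS}{FS}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\begin{document}
\title{Type omission, ladder systems and finite approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Hayut--Magidor characterization of $\Pi^1_1$-subcompactness by type omission and by ladder systems. Both principles are reduced to a finitary form of the Shelah property.
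\end{abstract}
\maketitle

\section{Introduction}

Many large cardinal axioms can be recast as compactness theorems or as tree properties. Jech \cite{Jech73} found such a tree property for strong compactness, Magidor \cite{Magidor74} gave a combinatorial characterization of supercompactness, and Benda \cite{Benda} showed that supercompactness amounts to a compactness theorem for omitting types in $\mathcal L_{\kappa,\kappa}$. Hayut and Magidor \cite{HM} proved level-by-level results of both kinds for the $\Pi^1_1$-subcompact cardinals, which go back to Neeman and Steel \cite{NS}. On the logical side they showed that first order theories and a single first order type are enough. On the combinatorial side they introduced ladder systems on two-cardinal trees.

Two steps carry most of the weight in their proof. First order type omission yields an embedding into a model that may be ill founded, and a separate argument extracts a well founded submodel from it. Ladder systems are then applied to a tree of partial Henkin theories.

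We replace both steps by one principle: given functions $f_x\colon x\to x$ for club many $x\in P_\kappa\lambda$, there is $f\colon\lambda\to\lambda$ all of whose \emph{finite} pieces occur in the $f_x$. This follows from first order type omission by a theory in one function symbol and constants, and from ladder systems by a ladder on the full binary tree. Conversely, it gives type omission for $\mathcal L_{\kappa,\kappa}$ directly: we let $f_x$ point to a false conjunct of each false conjunction and take an ordinary ultraproduct. Once $\mathcal L_{\kappa,\kappa}$ is available, well foundedness is just a sentence of the theory, and no ill founded model of set theory has to be analyzed.

The ingredients have a history. The principle is a variant of Carr's $\lambda$-Shelah property \cite{Carr}. The embeddings are those of Schanker \cite{Schanker}, and Cody \cite{Cody} related them to $\Pi^1_1$-indescribability. Boney \cite[Section 3]{Boney} showed how a normal measure makes an ultraproduct omit types, and Claim \ref{claim:los} localizes that argument using Henkin constants. Small substructures of ultraproducts are also used, for compactness without type omission, by Feller and Holy \cite{FH}. For the passage from first order omission of many types at once to a normal measure, see Boney and Osinski \cite[Section 4]{BO}. The theory used to produce an embedding is a trimmed, infinitary version of the one in \cite{HM}, and the arguments that start from an embedding follow \cite{HM}. No result of these papers is assumed.

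Section \ref{sec:prelim} contains the definitions and a standard lemma on embeddings. Type omission is treated in Section \ref{sec:types} and ladder systems in Section \ref{sec:ladders}. We do not discuss the consistency results of \cite{HM} at $\aleph_2$.

\section{\texorpdfstring{$\Pi^1_1$}{Pi11}-subcompactness and the Shelah property}\label{sec:prelim}

Throughout, $\kappa$ is regular and uncountable, and $\kappa\le\lambda=\lambda^{<\kappa}$ unless we say otherwise. We write $j[X]$ for the pointwise image of $X$.

For an uncountable cardinal $\rho$, a subset of $P_\rho A=\{x\subseteq A\mid |x|<\rho\}$ is a \emph{club} if it is cofinal and closed under increasing unions of length $<\cf\rho$. We use the basic facts about clubs in $P_\kappa A$ from \cite[Chapter 8]{JechBook}. In particular, by a theorem of Menas, every club contains one of the form
\[C_F=\{x\in P_\kappa A\mid F(u)\subseteq x\text{ for all finite }u\subseteq x\},\qquad F\colon[A]^{<\omega}\to P_\kappa A.\]

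\begin{definition}
A \emph{$\lambda$-model} is a transitive set $M$ of size $\lambda$ with $\kappa\in M$ and $P_\kappa M\subseteq M$. A \emph{$\lambda$-embedding} of $M$ is an elementary embedding $j\colon M\to N$ such that $N$ is transitive, $\crit j=\kappa$, $\lambda<j(\kappa)$ and $j[M]\in N$.
\end{definition}

The condition $P_\kappa M\subseteq M$ implies ${}^{<\kappa}M\subseteq M$, and the two agree as soon as $M$ contains the ranges of its functions. It does not matter how much more set theory one asks of $M$: we will produce embeddings for all $\lambda$-models, and use them only when $M\prec H(\lambda^+)$.

\begin{lemma}\label{lem:basic}
Every element of $H(\lambda^+)$ belongs to a $\lambda$-model $M\prec H(\lambda^+)$. If $j\colon M\to N$ is a $\lambda$-embedding of such a model, then:
\begin{enumerate}
\item[(a)] $j(u)=j[u]$ for every $u\in P_\kappa M$.
\item[(b)] $j\in N$.
\item[(c)] $j[\lambda]\in j(C)$ for every club $C\subseteq P_\kappa\lambda$ in $M$.
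\end{enumerate}
\end{lemma}

\begin{proof}
Take the union of a $\kappa$-chain of models $M_\xi\prec H(\lambda^+)$ of size $\lambda$, where $M_0$ contains the given element, $\lambda+1\subseteq M_0$ and $P_\kappa M_\xi\subseteq M_{\xi+1}$. It is transitive because it includes $\lambda+1$.

Clause (a) holds since $\crit j=\kappa$. For (b), $N$ is a transitive model of $\mathrm{ZFC}^-$, and $j$ is the inverse of the transitive collapse of $j[M]\in N$. For (c), pick $F\in M$ with $C_F\subseteq C$. By (b), $N$ sees that $j[\lambda]$ has size $\lambda<j(\kappa)$. By (a), each finite subset of $j[\lambda]$ has the form $j(u)$, and $j(F)(j(u))=j[F(u)]\subseteq j[\lambda]$. Hence $j[\lambda]\in j(C_F)\subseteq j(C)$.
\end{proof}

\begin{definition}[\cite{NS,HM}]
Let $\theta>\kappa$ be a cardinal. Then $\kappa$ is \emph{$\theta$-$\Pi^1_1$-subcompact} if, whenever $B\subseteq H(\theta)$ and a $\Pi^1_1$-sentence $\Phi$ holds in $\langle H(\theta),\in,B\rangle$, there are cardinals $\bar\kappa<\bar\theta<\kappa$ and an elementary embedding
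\[e\colon\langle H(\bar\theta),\in,\bar B\rangle\to\langle H(\theta),\in,B\rangle\]
such that $\crit e=\bar\kappa$, $e(\bar\kappa)=\kappa$, and $\Phi$ holds in $\langle H(\bar\theta),\in,\bar B\rangle$.
\end{definition}

By coding, one may use finitely many predicates in place of $B$. We now come to the principle through which everything will pass.

\begin{definition}
A \emph{list} on a set $A$ is a sequence $\langle f_x\mid x\in C\rangle$, where $C\subseteq P_\kappa A$ is a club and $f_x\colon x\to x$. A \emph{limit} of the list is a function $f\colon A\to A$ such that every finite subset of $f$ is included in some $f_x$.

The \emph{finitary Shelah property} $\FS(\kappa,\lambda)$ says that every list on a set of size $\lambda$ has a limit.
\end{definition}

Carr's property \cite{Carr} concerns lists with $C=P_\kappa\lambda$, and asks that every subset of $f$ of size $<\kappa$ be included in some $f_x$. Asking only for finite subsets is what brings the principle within reach of first order logic.

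\section{Type omission and limits of lists}\label{sec:types}

A \emph{type} is any set of formulas in one free variable $v$. A structure \emph{omits} it if each element fails one of its formulas. Relation and function symbols are finitary.

\begin{definition}[\cite{HM}]
A logic $\mathcal L$ has \emph{$\kappa$-compactness with type omission for languages of size $\lambda$} if the following holds for every $\mathcal L$-theory $T$ and $\mathcal L$-type $p$ in a language with at most $\lambda$ symbols. If for club many $y\in P_\kappa(T\cup p)$ some model of $T\cap y$ omits $p\cap y$, then some model of $T$ omits $p$.
\end{definition}

The equivalence of the first three clauses below is the theorem of \cite[Section 3]{HM}.

\begin{theorem}\label{thm:types}
For regular uncountable $\kappa$ and $\kappa\le\lambda=\lambda^{<\kappa}$, the following are equivalent.
\begin{enumerate}
\item Every $\lambda$-model has a $\lambda$-embedding.
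\item $\mathcal L_{\kappa,\kappa}$ has $\kappa$-compactness with type omission for languages of size $\lambda$.
\item $\mathcal L_{\omega,\omega}$ has $\kappa$-compactness with type omission for languages of size $\lambda$.
\item $\FS(\kappa,\lambda)$.
\end{enumerate}
Moreover, the target model in (1) can be taken closed under ${<}\kappa$-sequences.
\end{theorem}

\begin{proof}
The implication $(2)\implies(3)$ is trivial.

\smallskip
Let us prove $(3)\implies(4)$. Fix a list $\langle f_x\mid x\in C\rangle$ on a set $A$ of size $\lambda$; we may assume that $\emptyset\notin C$. Take a unary function symbol $G$ and constants $c_a$ for $a\in A$. Let $p=\{v\ne c_a\mid a\in A\}$, and let $T$ consist of the sentences
\[\neg\bigwedge_{(a,b)\in u}G(c_a)=c_b,\]
for those finite $u\subseteq A\times A$ that are included in no $f_x$.

For $x\in C$, let $y_x$ be the set of formulas in $T\cup p$ whose constants all have indices in $x$. Since formulas are finite, and $y_x\subseteq y_{x'}$ if and only if $x\subseteq x'$, the sets $y_x$ form a club. The structure $\langle x,f_x\rangle$, with $c_a$ read as $a$ for $a\in x$ and arbitrarily otherwise, satisfies $T\cap y_x$ and omits $p\cap y_x$.

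So some model of $T$ omits $p$. Each of its elements is named by a constant, so for every $a$ we can choose $f(a)\in A$ such that $G(c_a)=c_{f(a)}$ holds there. By the definition of $T$, the function $f$ is a limit.

\smallskip
The main step is $(4)\implies(2)$. Let $T$ and $p$ be given, with a club $D\subseteq P_\kappa(T\cup p)$ witnessing the hypothesis. We may assume that the language has exactly $\lambda$ symbols, and that formulas are built using $\neg$, $\bigwedge$ and $\exists$, from a stock of $\kappa$ variables.

Add Henkin constants in $\kappa$ rounds, so that every sentence $\exists\bar v\,\psi(\bar v)$ of the final language receives its own tuple $\bar c$ of new constants. Every structure for the original language can be expanded, round by round, to satisfy all the Henkin axioms $\exists\bar v\,\psi(\bar v)\to\psi(\bar c)$. Let $A$ be the set of formulas and closed terms of the final language. Then $|A|=\lambda^{<\kappa}=\lambda$.

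Let $C$ be the club of all $x\in P_\kappa A$ such that $x\cap(T\cup p)\in D$ and $x$ contains the conjuncts of each of its conjunctions. For $x\in C$, choose a model $\A_x$ of $T\cap x$ and of the Henkin axioms that omits $p\cap x$. Define $f_x\colon x\to x$ as follows.
\begin{itemize}
\item If $a$ is a sentence $\bigwedge\Psi$ false in $\A_x$, then $f_x(a)$ is a member of $\Psi$ false in $\A_x$.
\item If $a$ is a closed term, then $f_x(a)$ is a formula $\varphi\in p\cap x$ with $\A_x\models\neg\varphi(a)$.
\item Otherwise $f_x(a)=a$.
\end{itemize}
Let $f$ be a limit of this list. This means that the sets
\[X_a=\{x\in C\mid a\in x\text{ and }f_x(a)=f(a)\},\qquad a\in A,\]
have the finite intersection property. Let $U$ be any ultrafilter on $C$ containing them; ``almost all'' will refer to $U$. Let $\A$ be the substructure of $\prod_{x\in C}\A_x/U$ formed by the values of the closed terms.

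\begin{claim}\label{claim:los}
An $\mathcal L_{\kappa,\kappa}$-sentence $\sigma$ holds in $\A$ if and only if it holds in almost all $\A_x$.
\end{claim}

\begin{proof}
We use induction on the rank of $\sigma$, which is unaffected by substituting terms for variables. Atomic sentences and negations are immediate.

Let $\sigma=\bigwedge\Psi$. If $\sigma$ holds in almost all $\A_x$, then so does each conjunct, and hence $\A\models\sigma$. Otherwise $\sigma$ fails in almost all $\A_x$. As $X_\sigma\in U$, the sentence $f(\sigma)$ belongs to $\Psi$ and fails in almost all $\A_x$. So $f(\sigma)$ fails in $\A$, and with it $\sigma$.

Let $\sigma=\exists\bar v\,\psi(\bar v)$. If $\A\models\sigma$, then $\A\models\psi(\bar t)$ for a tuple $\bar t$ of closed terms, so $\psi(\bar t)$ and $\sigma$ hold in almost all $\A_x$. Conversely, if $\sigma$ holds in almost all $\A_x$, then so does $\psi(\bar c)$, where $\bar c$ is the Henkin tuple of $\sigma$. Hence $\A\models\psi(\bar c)$.
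\end{proof}

Each $\sigma\in T$ holds in $\A_x$ for all $x\in X_\sigma$, so $\A\models T$. If $t$ is a closed term, then $\varphi=f(t)$ belongs to $p$ and $\A_x\models\neg\varphi(t)$ for all $x\in X_t$, so $\A\models\neg\varphi(t)$. Thus $\A$ omits $p$.

\smallskip
We turn to $(2)\implies(1)$. Let $M$ be a $\lambda$-model. Take constants $c_a$ for $a\in M$, and one more constant $d$. Let $T$ consist of the $\mathcal L_{\kappa,\kappa}$-theory of $\langle M,\in,a\rangle_{a\in M}$, the sentences $c_a\in d$ for $a\in M$, and the sentence ``some function maps an element of $c_\kappa$ onto $d$''. Let
\[p=\{v\in d\}\cup\{v\ne c_a\mid a\in M\}.\]
Club many $y\in P_\kappa(T\cup p)$ contain ``$v\in d$'', and contain ``$c_a\in d$'' exactly when they contain ``$v\ne c_a$''. For such $y$, interpret $d$ in $M$ as the set of these $a$. This set and an enumeration of it of length $<\kappa$ belong to $M$, so we get a model of $T\cap y$ omitting $p\cap y$.

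Let $N$ be a model of $T$ omitting $p$. Extensionality, well foundedness and the property $P_\kappa N\subseteq N$ are all expressed by sentences of $\mathcal L_{\kappa,\kappa}$ true in $M$. So we may take $N$ to be transitive, and it is closed under ${<}\kappa$-sequences. The map $j(a)=c_a^N$ is elementary. It fixes every $\alpha<\kappa$, by induction, since $T$ says that the elements of $c_\alpha$ are exactly the $c_\beta$ for $\beta<\alpha$. As $N$ satisfies $T$ and omits $p$, we have $j[M]=d^N\in N$. Finally, some ordinal below $j(\kappa)$ maps onto $j[M]$. Hence $j(\kappa)>\lambda\ge\kappa$ and $\crit j=\kappa$.

\smallskip
It remains to prove $(1)\implies(4)$. Let $\vec f=\langle f_x\mid x\in C\rangle$ be a list on $\lambda$, and let $j$ be a $\lambda$-embedding of some $M\prec H(\lambda^+)$ containing $\vec f$. By Lemma \ref{lem:basic}, $s=j[\lambda]\in j(C)$. Put $g=j(\vec f)_s$ and $f=j^{-1}\circ g\circ(j\rest\lambda)$. If $u\subseteq f$ is finite, then $j(u)=j[u]\subseteq g$, so by elementarity $u$ is included in some $f_x$.
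\end{proof}

The same principle gives a quick route to $\Pi^1_1$-subcompactness. The next statement covers all regular $\theta>\kappa$, which is the case treated in \cite[Section 2]{HM}.

\begin{corollary}
Let $\theta>\kappa$ be a cardinal with $\cf\theta\ge\kappa$, and let $\lambda=|H(\theta)|$. Then $\kappa$ is $\theta$-$\Pi^1_1$-subcompact if and only if the conditions of Theorem \ref{thm:types} hold.
\end{corollary}

\begin{proof}
Write $H=H(\theta)$. Since $P_\kappa H\subseteq H$, we do have $\lambda^{<\kappa}=\lambda$.

Suppose that $\kappa$ is $\theta$-$\Pi^1_1$-subcompact. Then $\kappa$ is a strong limit, by the usual argument. Indeed, if not, then for any embedding $e$ as in the definition, $H(\bar\theta)$ contains an injection $g\colon\bar\kappa\to P(\mu)$ with $\mu<\bar\kappa$. The set $z=e(g)(\bar\kappa)\subseteq\mu$ is fixed by $e$, so by elementarity $z=g(\alpha)$ for some $\alpha<\bar\kappa$. Then $e(g)(\alpha)=z=e(g)(\bar\kappa)$, which is impossible.

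Assume now that $\langle f_x\mid x\in C\rangle$ is a list on $H$ with no limit. Fix $F$ with $C_F\subseteq C$, and let $S$ be the collection of finite sets included in some $f_x$. The structure $\langle H,\in,S,F\rangle$ satisfies the $\Pi^1_1$-sentence ``no total function has all of its finite subsets in $S$''. Reflect this sentence by
\[e\colon\langle H(\bar\theta),\in,\bar S,\bar F\rangle\to\langle H,\in,S,F\rangle,\]
and let $x=\range e$. Then $|x|\le 2^{\bar\theta}<\kappa$. Since $x\cap\kappa=\bar\kappa$, each element of $x$ of size $<\kappa$ is a subset of $x$, and so $x\in C_F$. But $e^{-1}\circ f_x\circ e$ is a total function on $H(\bar\theta)$, and each of its finite subsets $u$ lies in $\bar S$, because $e(u)\subseteq f_x$. This contradiction proves $\FS(\kappa,\lambda)$.

Conversely, assume (1), and let $\Phi$ be a $\Pi^1_1$-sentence true in $\langle H,\in,B\rangle$. Take a $\lambda$-embedding $j\colon M\to N$ with $H,B\in M\prec H(\lambda^+)$. Since $j\in N$, the sets $H$, $B$ and $j\rest H$ belong to $N$. In $N$, the set $H$ is still $H(\theta)$, and $\Phi$ holds in $\langle H,\in,B\rangle$ by downward absoluteness. Also $\kappa<\theta<j(\kappa)$, and $j\rest H$ is an elementary embedding of this structure into $\langle j(H),\in,j(B)\rangle$ that sends its critical point $\kappa$ to $j(\kappa)$. By elementarity, $M$ and hence $H(\lambda^+)$ satisfy that the required $\bar\kappa,\bar\theta,\bar B,e$ exist. As $H(\lambda^+)$ contains all subsets of $H$, it is correct about this.
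\end{proof}

\section{Ladder systems and graphs of functions}\label{sec:ladders}

\begin{definition}[\cite{Jech73}]
A \emph{$P_\kappa\lambda$-tree} is a sequence $\mathcal T=\langle\mathcal T_x\mid x\in P_\kappa\lambda\rangle$ of non-empty sets $\mathcal T_x\subseteq{}^x2$ of size $<\kappa$, such that $\eta\rest x\in\mathcal T_x$ whenever $\eta\in\mathcal T_y$ and $x\subseteq y$. A \emph{branch} is a function $b\colon\lambda\to2$ with $b\rest x\in\mathcal T_x$ for all $x$.
\end{definition}

\begin{definition}[\cite{HM}]
A \emph{ladder system} on $\mathcal T$ is a set $L\subseteq\bigcup_x\mathcal T_x$ with two properties.
\begin{enumerate}
\item[(i)] $L$ meets $\mathcal T_x$ for club many $x$.
\item[(ii)] If $\eta\in L\cap\mathcal T_x$ and $\rho=|x\cap\kappa|$ has uncountable cofinality, then $\eta\rest y\in L$ for club many $y\in P_\rho x$.
\end{enumerate}
The principle $\LSCP(P_\kappa\lambda,\kappa\text{-clubs})$ says that for every $P_\kappa\lambda$-tree and every ladder system $L$ on it there is a branch $b$ such that $\{x\in P_\kappa\lambda\mid b\rest x\in L\}$ contains a club. The principle $\LSCP(P_\kappa\lambda,\kappa\text{-cofinal})$ asks only that this set be cofinal.
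\end{definition}

The following is the theorem of \cite[Section 4]{HM}.

\begin{theorem}\label{thm:ladders}
For inaccessible $\kappa$ and $\kappa\le\lambda=\lambda^{<\kappa}$, the following are equivalent.
\begin{enumerate}
\item The conditions of Theorem \ref{thm:types} hold.
\item $\LSCP(P_\kappa\lambda,\kappa\text{-clubs})$.
\item $\LSCP(P_\kappa\lambda,\kappa\text{-cofinal})$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(2)\implies(3)$ is trivial.

\smallskip
For $(3)\implies(1)$ we verify $\FS(\kappa,\lambda)$. Let $\langle f_x\mid x\in C\rangle$ be a list on a set $A$ of size $\lambda$. Identify $\lambda$ with $A\times A$ by any bijection. Since $\kappa$ is inaccessible, $\mathcal T_y={}^y2$ defines a $P_\kappa\lambda$-tree. Whenever $z\subseteq x\in C$ and $z$ is closed under $f_x$, let $\eta_{x,z}\colon z\times z\to2$ be the characteristic function of the graph of $f_x\rest z$. Let $L$ be the set of all $\eta_{x,z}$.

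Clause (i) holds because the squares $x\times x$, for $x\in C$, form a club. For (ii), fix $\eta_{x,z}$ and any uncountable cardinal $\rho$. The squares $w\times w$, with $w\in P_\rho z$ closed under $f_x$, form a club in $P_\rho(z\times z)$, and $\eta_{x,z}\rest(w\times w)=\eta_{x,w}\in L$.

Let $b$ be a branch meeting $L$ cofinally, and let $f=b^{-1}\{1\}\subseteq A\times A$. Every finite subset of $A\times A$ lies in a square $z\times z$ such that $f\cap(z\times z)$ is a function from $z$ to $z$ of the form $f_x\rest z$. Therefore $f$ is a function from $A$ to $A$, and it is a limit of the list.

\smallskip
For $(1)\implies(2)$, let $L$ be a ladder system on $\mathcal T$. Take a $\lambda$-embedding $j\colon M\to N$ with $\mathcal T,L\in M\prec H(\lambda^+)$, and let $s=j[\lambda]$. By (i) and Lemma \ref{lem:basic}, there is $\eta\in j(L)\cap j(\mathcal T)_s$. Put $b(\alpha)=\eta(j(\alpha))$ for $\alpha<\lambda$. For every $x\in P_\kappa\lambda$ we have $b\rest x\in M$ and
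\[j(b\rest x)=\eta\rest j(x)\in j(\mathcal T_x),\]
so $b$ is a branch.

Since $s\cap j(\kappa)=\kappa$, clause (ii), applied in $N$, gives a set $E$ that is a club of $P_\kappa s$ in $N$, with $\eta\rest y\in j(L)$ for all $y\in E$. The map $x\mapsto j(x)=j[x]$ is an inclusion isomorphism from $P_\kappa\lambda$ onto $(P_\kappa s)^N$. Moreover, any sequence $\langle j(x_i)\mid i<\gamma\rangle$ with $\gamma<\kappa$ belongs to $N$, as it equals $j(\langle x_i\mid i<\gamma\rangle)$. Hence $\{x\in P_\kappa\lambda\mid j(x)\in E\}$ is a club. For $x$ in this club $j(b\rest x)\in j(L)$, and so $b\rest x\in L$.
\end{proof}

Letting $\lambda$ vary, we recover the global characterizations.

\begin{corollary}
The cardinal $\kappa$ is supercompact if and only if the conditions of Theorem \ref{thm:types} hold for all, or equivalently for arbitrarily large, $\lambda=\lambda^{<\kappa}$. For inaccessible $\kappa$, the same is true of the conditions of Theorem \ref{thm:ladders}.
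\end{corollary}

\begin{proof}
Let $i\colon V\to W$ witness $\lambda$-supercompactness, and let $M$ be a $\lambda$-model. In $W$, the set $i[M]$ is a subset of $i(M)$ of size $\lambda<i(\kappa)$, so it belongs to $i(M)$. Thus $i\rest M\colon M\to i(M)$ is a $\lambda$-embedding.

Conversely, given $\mu\ge\kappa$, take a suitable $\lambda\ge2^{\mu^{<\kappa}}$ and a $\lambda$-embedding $j$ of some $M\prec H(\lambda^+)$ containing all subsets of $P_\kappa\mu$ and all functions from $P_\kappa\mu$ to $\mu$. Then $\{X\subseteq P_\kappa\mu\mid j[\mu]\in j(X)\}$ is a normal fine measure.
\end{proof}

\section{Questions}

The proof of $(1)\implies(4)$ in Theorem \ref{thm:types} works for every $u\subseteq f$ of size $<\kappa$. So, when $\lambda^{<\kappa}=\lambda$, the finitary Shelah property implies Carr's. The arithmetic assumption was needed in order to count the formulas of $\mathcal L_{\kappa,\kappa}$, and we do not know whether it can be dropped here.

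\begin{question}
Let $\kappa$ be inaccessible and $\kappa<\lambda<\lambda^{<\kappa}$. Does $\FS(\kappa,\lambda)$ imply the $\lambda$-Shelah property?
\end{question}

\end{document}
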